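# Diffusion on weakly coupled networks with quenched interlinks: exact rates and the range of Fick's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random walks on arbitrary weighted networks joined by sparse random interlinks. We prove that the particle density follows a coarse-grained Markov chain in which every interlink acts in series with two contact resistances, given by Green functions of the uncoupled networks. The error bound is uniform in time, and its constant depends neither on the number of networks nor on the depth of a hierarchy. Separation of time scales is not required. For rates of the order of the coupling, our condition is necessary as well as sufficient. At bounded degree the adiabatic rates of Siudem and Hołyst are incorrect at leading order, however weak the coupling. The true diffusion constant is 3/7 of the adiabatic one for random cubic graphs and 0.664 of it for cubic lattices. For square lattices the ratio vanishes logarithmically.

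**Keywords:** interconnected networks; quenched disorder; coarse-graining; hierarchical systems

## 1. Introduction

At what rate do random walkers pass between networks that share a few randomly placed links? Siudem and Hołyst [1] answered this question with a Markov chain for the populations of the networks. They obtained a Fick law with a driving force and extended it to nested hierarchies. Their derivation replaces the matrix of interlinks by its mean and assumes that each network equilibrates before a particle leaves it. Averaged interlinks are also used in [2,3].

Averaging is not harmless, because an interlink is rare but not weak. A walker that has just crossed one may well cross it back. For the same reason the classical theory of nearly decomposable chains [4,5] does not apply. Its small parameter is the largest one-step probability of leaving a block, which is at least $1/(k+1)$ at a node of internal degree $k$ that carries an interlink.

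Reductions and error bounds for a given Markov chain are developed in [6–9]. They do not evaluate the rates produced by random interlinks. For bounded-degree configuration models with communities, Hermon, Šarković and Sousi [10] determined the relaxation time up to constant factors.

Repeated scattering on a single link is familiar in the theory of disordered media. The form of our effective conductance is that of the average $t$-matrix approximation [11]. Related non-rigorous calculations for small-world lattices [12–14] show that averaging the links can fail. Return probabilities correct hitting rates in a similar way [15]. The closest rigorous results concern continua, where many small holes or tubes produce a capacity term in the limiting equation [16–18]. We borrow the idea of a corrector from that literature.

Our results assume no geometry, expansion or degree bound. Theorem 1 gives the coarse-grained law with a non-asymptotic error bound. Theorem 2 shows that any Fick law on the time scale predicted in [1] must have our rates and satisfy our condition. We know of no earlier result of either kind for general networks.

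Sec. 2 defines the model and Sec. 3 states the coarse-grained law. Sec. 4 gives the converse. Secs. 5 and 6 treat particular networks and hierarchies, and Sec. 7 concludes. The theorems are proved in the Appendices.

## 2. Model definition

Let $V_1,\dots,V_m$ be finite connected networks with symmetric weights $w_{ij}\ge0$, self-loops allowed. Put
$$w_i=\sum_j w_{ij}>0,\qquad W_a=\sum_{i\in V_a}w_i,\qquad W=\sum_aW_a,\qquad \mu_i=w_i/W_a\quad(i\in V_a).$$

Each pair $e=\{i,j\}$ of nodes from different networks is a possible interlink of weight $c_e>0$. It is present ($\xi_e=1$) with probability $p_e$ and absent ($\xi_e=0$) otherwise, independently of the others. The links are drawn once and then fixed, and $\mathbb E$ is the mean over this draw.

Let $\tilde w_{ij}$ equal $w_{ij}$ inside a network and $\xi_ec_e$ between networks. Put $w_i'=\sum_{e\ni i}\xi_ec_e$ and $\tilde w_i=w_i+w_i'$. The particle density and the populations obey
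$$n_i(t+1)=\sum_j\frac{\tilde w_{ij}}{\tilde w_j}\,n_j(t),\qquad N^{(a)}(t)=\sum_{i\in V_a}n_i(t),\qquad N=\sum_aN^{(a)}.\tag{1}$$
The model of [1], with adjacency matrix $A$ and fitnesses $f_i$, has $w_{ij}=f_iA_{ij}f_j$, $c_e=f_if_j$, and $p_e$ depending only on the two networks.

The coupling strength is
$$\eta=\max_i\frac1{w_i}\sum_{e\ni i}p_ec_e .\tag{2}$$
We assume $\eta\le1$. The weak-coupling condition of [1] is $\eta\ll1$, and the probability of a transition from $b$ to $a$ derived there is
$$\alpha_0^{(ab)}=\frac1{W_b}\sum_{e\in(a,b)}p_ec_e,\tag{3}$$
where $e\in(a,b)$ means that $e$ joins $V_a$ and $V_b$.

Let $P(i,j)=w_{ij}/w_i$ be the transition matrix of the uncoupled system, $\mathsf W=\mathrm{diag}(w_i)$ and $L_0=\mathsf W(1-P)$. For $s>0$ the uncoupled Green function is
$$G_s=(s\mathsf W+L_0)^{-1}=\sum_k\frac{\phi_k\phi_k^T}{s+\lambda_k},\qquad G_s(i,j)=\frac1{w_j}\sum_{t\ge0}\frac{P^t(i,j)}{(1+s)^{t+1}}.\tag{4}$$
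Here $\lambda_k\in[0,2]$ are the eigenvalues of $1-P$, and the eigenvectors $\phi_k$ are orthonormal with weights $w_i$. By (4), inequalities between functions of $\lambda$ give inequalities between the corresponding matrices. The internal relaxation time $\tau$ is the inverse of the smallest positive $\lambda_k$.

## 3. Analytical results for quenched coarse-grained diffusion

For $e=\{i,j\}$ define the contact resistance and the effective conductance
$$R_e(s)=G_s(i,i)+G_s(j,j),\qquad \theta_e(s)=\frac1{1/c_e+(1-p_e)R_e(s)},\tag{5}$$
and write $\theta_e=\theta_e(\eta)$. The rates that replace (3) are
$$\alpha^{(ab)}=\frac{\kappa_{ab}}{W_b},\qquad \kappa_{ab}=\sum_{e\in(a,b)}p_e\theta_e,\qquad \alpha^{(aa)}=1-\sum_{b\ne a}\alpha^{(ba)}.\tag{6}$$
They define the coarse-grained chain
$$\bar N^{(a)}(t+1)=\sum_b\alpha^{(ab)}\bar N^{(b)}(t).\tag{7}$$

For two networks this is Fick's law with a driving force. In one step $\bar N^{(1)}$ changes by $-D(\bar N^{(1)}-\bar N^{(2)})+FN$, where
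$$D=\frac{\kappa_{12}}2\Big(\frac1{W_2}+\frac1{W_1}\Big),\qquad F=\frac{\kappa_{12}}2\Big(\frac1{W_2}-\frac1{W_1}\Big).\tag{8}$$
The ratio $F/D$ does not involve $\kappa_{12}$. The correction therefore changes the speed of the flow but not its direction or its equilibrium.

To state the error bound, give $\mathbb R^m$ the norm $\|y\|^2=\sum_aW_ay_a^2$. Orient each $e$ arbitrarily, and write $\Delta_ey=y_a-y_b$ if it runs from $V_a$ to $V_b$. Put
$$(Ky)_a=\frac1{W_a}\sum_{b\neq a}\kappa_{ab}(y_a-y_b),\qquad \mathcal K(y)=\sum_ep_e\theta_e(\Delta_ey)^2 .\tag{9}$$
The matrix $K$ is self-adjoint with quadratic form $\mathcal K$. In the variables $y_a=\bar N^{(a)}/W_a$, Eq. (7) reads $y(t+1)=(1-K)y(t)$. By (2),
$$\mathcal K(y)\le\sum_ep_ec_e(\Delta_ey)^2\le2\eta\|y\|^2 .\tag{10}$$
We assume that the $\kappa_{ab}$ form a connected graph, and let $\gamma\le2\eta$ be the smallest positive eigenvalue of $K$.

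The mean current leaving a node $i\in V_a$, and its non-uniform part, are
$$h_i(y)=\sum_{b\ne a}\sum_{j\in V_b}p_{ij}\theta_{ij}(y_a-y_b),\qquad h_i^\perp(y)=h_i(y)-w_i(Ky)_a .$$
The vector $h^\perp$ sums to zero on each network. For $0<\sigma\le\eta/2$ define the *memory parameter*
$$\delta(\sigma)=\max_{y\ne\mathrm{const}}\frac{\sum_ep_e(1-p_e)\theta_e^2\,[R_e(\sigma)-R_e(\eta)]\,(\Delta_ey)^2+h^\perp(y)\cdot G_\sigma h^\perp(y)}{\mathcal K(y)} .\tag{11}$$
The first term measures returns to an interlink at times between $1/\eta$ and $1/\sigma$. The second measures how poorly the walk averages the local escape rates. Both are computed from the uncoupled networks.

**Theorem 1.** *Let $0<\sigma\le\eta/2$. Let $n_i(0)=N^{(a)}(0)\mu_i$ for $i\in V_a$, and let $\bar N$ solve (7) with the same initial populations. Then, with a universal constant $C$,*
$$\mathbb E\sum_a\sum_{i\in V_a}\frac{\big(n_i(t)-\bar N^{(a)}(t)\mu_i\big)^2}{\tilde w_i}\le C\,\big(\eta+\delta(\sigma)\big)\sum_a\frac{N^{(a)}(0)^2}{W_a}\tag{12}$$
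*for every $t\le1/\sigma$. If $\sigma\le\gamma$, for instance if $\sigma=\gamma/4$, then (12) holds for every $t\ge0$.*

The proof is in Appendix A, which also covers other initial states. Since the error is squared before it is averaged, the theorem describes typical single realizations. By the Cauchy–Schwarz inequality it gives
$$\mathbb E\sum_a\big|N^{(a)}(t)-\bar N^{(a)}(t)\big|\le N\sqrt{2C(\eta+\delta(\sigma))\,W/W_{\min}},\qquad W_{\min}=\min_aW_a .$$

**Proposition 1.** *With $\theta_{\max}=\max_e\theta_e$,*
$$\delta(\sigma)\le3\eta\tau+\frac{2\theta_{\max}}{\sigma W_{\min}},\qquad\delta(\sigma)\le\frac\eta\sigma\,\delta(\eta/2).\tag{13}$$

*Proof.* For $\lambda\ge1/\tau$ we have $(\lambda+\sigma)^{-1}-(\lambda+\eta)^{-1}\le\eta\tau/(\lambda+\eta)$. Adding the zero modes gives
$$R_e(\sigma)-R_e(\eta)\le\eta\tau R_e(\eta)+\frac2{\sigma W_{\min}}.$$
Also $(1-p_e)\theta_eR_e(\eta)\le1$. By Cauchy–Schwarz, $h_i^2\le\eta w_i\sum_{e\ni i}p_e\theta_e(\Delta_ey)^2$. Hence $h^\perp\cdot G_\sigma h^\perp\le\tau\sum_ih_i^2/w_i\le2\eta\tau\mathcal K(y)$, and the first bound follows.

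The second bound follows from $G_\sigma-G_\eta\le(\eta/\sigma)(G_{\eta/2}-G_\eta)$ and $G_\sigma\le(\eta/\sigma)G_{\eta/2}$. ∎

For two networks, (13) gives $\delta(\gamma/4)\le3\eta\tau+8\theta_{\max}/\kappa_{12}$. Separated time scales and many interlinks are thus sufficient. Sec. 5.2 shows that $\delta$ can also be small when $\eta\tau$ is large.

## 4. Range of validity of Fick's law

Consider a sequence of systems with $m$ fixed, $\eta\to0$, all $p_e\le1/2$, and each $W_a/W$ tending to a positive limit. Let $K_*$ be any matrix of the form (9), built from these limits and from conductances that form a connected graph.

**Theorem 2.** *The following statements are equivalent.*

*(i) For every $r>0$, every $x\in\mathbb R_+^m$, and the initial state $n_i(0)=w_ix_a$ on $V_a$,*
$$\mathbb E\,N^{(a)}(\lfloor r/\eta\rfloor)/W_a\longrightarrow(\exp(-rK_*)x)_a,\qquad a=1,\dots,m.$$

*(ii) $K/\eta\to K_*$ and $\delta(\eta/2)\to0$.*

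The proof is in Appendix B. Statement (i) concerns only the mean populations. By Theorem 1 it nevertheless forces the node-by-node law (12), with vanishing error.

Suppose now that the adiabatic rates (3), divided by $\eta$, converge to those of a connected chain. By Theorem 2 they describe the dynamics if and only if
$$\delta(\eta/2)\to0\qquad\text{and}\qquad\frac{\sum_ep_e\theta_e}{\sum_ep_ec_e}\to1 .\tag{14}$$
For unit weights, (4) gives $G_\eta(i,i)\ge1/(2k_i)$, where $k_i$ is the internal degree. So (14) fails whenever a non-vanishing fraction of the expected interlinks end at nodes of bounded degree.

## 5. Diffusion constants for particular networks

Take two unweighted networks with $M$ nodes each, with $c_e=1$ and $p_e=p$. Let $pM\to0$ and $pM^2\to\infty$, so that the interlinks are sparse but numerous. Write $D_0$ for the diffusion constant given by (3). Then $D/D_0$ is the average of $\theta_e$ over all pairs. We use $\sigma=\gamma/4$ throughout.

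### 5.1. Two random regular graphs

Fix the degrees $k_1,k_2\ge3$. With probability tending to one, the second adjacency eigenvalue of a random $k$-regular graph is at most $2\sqrt{k-1}+o(1)$ [19], so $\tau=O(1)$. Moreover, all but $o(M)$ nodes have a tree neighbourhood of any fixed radius, and their spectral measures converge to that of the $k$-regular tree [20].

On that tree the mean number of visits to the starting point is $(k-1)/(k-2)$. The zero mode adds $1/(\eta W_a)\to0$ to $G_\eta(i,i)$. Therefore
$$\frac D{D_0}\longrightarrow\left[1+\frac{k_1-1}{k_1(k_1-2)}+\frac{k_2-1}{k_2(k_2-2)}\right]^{-1},\qquad\eta+\delta=O\Big(pM+\frac1{pM^2}\Big).\tag{15}$$
The limit is $3/7$ for $k_1=k_2=3$ and about $0.70$ for degrees 4 and 20. It tends to one as both degrees grow.

For Barabási–Albert networks with mean degrees 4 and 20, Ref. [1] reports a mismatch between (3) and simulations, and attributes it to the coupling being too strong. At least half of the nodes of the sparser network have degree at most 8. By (14), a mismatch therefore remains in the limit $\eta\to0$.

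### 5.2. Two lattices of dimension at least three

Take two periodic $d$-dimensional cubic lattices. By symmetry $h^\perp=0$ and all pairs have the same $\theta$ and $R$, so $\delta\le\theta\,[R(\sigma)-R(\eta)]$. In Fourier variables,
$$G_s(i,i)=\frac1{2dM}\sum_{\mathbf k}\frac1{s+1-d^{-1}\sum_{l=1}^d\cos k_l}.\tag{16}$$

For $d\ge3$ the singularity at $\mathbf k=0$ is integrable. The terms with $\mathbf k\neq0$ then sum to $g_d/(2d)+o(1)$, uniformly for $0\le s\le\eta$, where $g_d$ is the mean number of visits to the origin on $\mathbb Z^d$. The term $\mathbf k=0$ is $O(1/(pM^2))$ for $s$ of order $\eta$. Hence $\delta\to0$ and
$$\frac D{D_0}\longrightarrow\frac1{1+g_d/d}.\tag{17}$$
Watson's value $g_3\approx1.5164$ [21] gives $0.664$.

Here $\tau$ is of order $M^{2/d}$, so $\eta\tau$ may diverge. Fick's law then holds even though a walker leaves a network long before it could equilibrate there.

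### 5.3. Two square lattices

For $d=2$, comparison of (16) with an integral gives $G_s(i,i)=\ln(1/s)/(4\pi)+O(1)$ for $1/M\le s\le1$. For smaller $s$, the same expression plus $1/(4sM)$ is an upper bound. Since $\gamma=2\eta\theta$, we obtain
$$\frac D{D_0}\sim\frac{2\pi}{\ln(1/\eta)},\qquad\delta=O\Big(\frac{\ln\ln(1/\eta)}{\ln(1/\eta)}+\frac1{pM^2}\Big).\tag{18}$$
Fick's law still holds, but $D$ is no longer proportional to $p$.

### 5.4. Two rings

Take two ring lattices of fixed degree, that is, Watts–Strogatz graphs without rewiring. Until it meets an end of an interlink, a walker moves as in the uncoupled ring. There it visits on average $O(\sqrt t)$ distinct nodes in $t$ steps, and each of them carries an interlink with probability at most $pM$.

The mean fraction of transferred particles is therefore $O(\eta\sqrt t)$. Exchange takes a time of order at least $\eta^{-2}$, the scale known for single small-world rings [12,13]. Thus (3), which [1] applies at every rewiring probability, fails here by an unbounded factor.

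## 6. Diffusion on hierarchical networks

Theorem 1 allows any number of networks and any spread of rates. It therefore treats all levels of a hierarchy at once, with no accumulation of errors from level to level.

As an example, arrange $m=\nu^H$ copies of one network in a tree with branching number $\nu$ and $H$ levels, with $c_e=1$. Join two copies whose lowest common cluster is at level $l$ with link probability $p_l$, where $p_1\ge\dots\ge p_H>0$. Their conductance (6) is a number $\kappa_l$, and $\kappa_1\ge\dots\ge\kappa_H$.

Consider a vector of zero sum that is supported on one level-$l$ cluster and is constant on each of its $\nu$ subclusters. By (9) it is an eigenvector of $K$ with eigenvalue
$$\gamma_l=\frac1{W_1}\Big[\nu^l\kappa_l+\sum_{j>l}(\nu^j-\nu^{j-1})\kappa_j\Big].\tag{19}$$
These are the relaxation rates of the $H$ levels, and the slowest is $\gamma=m\kappa_H/W_1$. So (12) holds at all times, with
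$$\delta(\gamma/4)\le3\eta\tau+\frac{8\theta_{\max}}{m\kappa_H}.\tag{20}$$
For bounded contact resistances, the last term is of the order of the inverse number of top-level links per network. For the lattices of Sec. 5.2, the term $3\eta\tau$ can be replaced by $o(1)$ as $\eta\to0$ and $M\to\infty$, uniformly in $H$.

The reduction can also be iterated. The chain (7) is a walk on a weighted graph with self-loops, link weights $\kappa_{ab}$ and node strengths $W_a$. Its links are deterministic, and (5) gives $\theta_e=c_e$ when $p_e=1$. In any further application of Theorem 1 the conductances between clusters simply add. The contact correction enters only once, at the lowest level.

## 7. Conclusions

For quenched interlinks, each weight $c_e$ in the adiabatic rates must be replaced by the effective conductance (5). The resulting chain describes arbitrary weighted networks and their hierarchies with mean-square error $O(\eta+\delta)$. Its validity rests on short memory in the sense of (11), which can hold without internal equilibration.

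On the time scale $1/\eta$, and for a fixed number of networks of comparable weight, this condition is also necessary. For slower exchange, as on square lattices, we have proved only sufficiency.

## Appendix A. Derivation of the coarse-grained law

### A.1. Notation

For $e$ oriented from $i$ to $j$, let $\chi_e=\mathbf 1_i-\mathbf 1_j$ and $\nabla_e\varphi=\chi_e\cdot\varphi$. Since $G_s$ is block diagonal, $R_e(s)=\chi_e\cdot G_s\chi_e$. Put
$$L=L_0+\sum_e\xi_ec_e\chi_e\chi_e^T,\qquad\tilde{\mathsf W}=\mathrm{diag}(\tilde w_i),\qquad\mathcal L=\tilde{\mathsf W}^{-1}L,\qquad(Jy)_i=y_a\quad(i\in V_a).$$

Write $\langle g,\varphi\rangle_w=\sum_iw_ig_i\varphi_i$, and likewise for $w'$ and $\tilde w$. The operator $\mathcal L$ is self-adjoint for $\langle\cdot,\cdot\rangle_{\tilde w}$, with spectrum in $[0,2]$. Under (1), the vector $(n_i/\tilde w_i)$ is multiplied by $1-\mathcal L$ at each step. By (2),
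$$\mathbb E\|Jy\|_{w'}^2\le\eta\|y\|^2 .\tag{A.1}$$

Let $B_s(g,\varphi)=\varphi\cdot(L+s\tilde{\mathsf W})g$. For a linear functional $\ell$ put $|\ell|_s^2=\sup_{\varphi\neq0}\ell(\varphi)^2/B_s(\varphi,\varphi)$. If $B_s(g,\cdot)=\ell$, then $s\|g\|_{\tilde w}^2\le B_s(g,g)=|\ell|_s^2$. Dropping non-negative parts of $B_s$ and using Cauchy–Schwarz gives
$$|\varphi\mapsto g\cdot\varphi|_s^2\le g\cdot G_sg,\qquad\Big|\sum_e\xi_ec_e\rho_e\nabla_e\Big|_s^2\le\sum_e\xi_ec_e\rho_e^2,\qquad|\langle g,\cdot\rangle_\bullet|_s^2\le\frac{\|g\|_\bullet^2}s,\tag{A.2}$$
for any numbers $\rho_e$, where $\bullet$ is any of $w,w',\tilde w$.

### A.2. The corrector

Fix a deterministic $y\in\mathbb R^m$ and a frequency $\omega>0$. Define
$$q=\sum_e\xi_e\theta_e(\omega)\,\Delta_ey\;\chi_e,\qquad h=\mathbb Eq,\qquad\psi=G_\omega(q-h),\qquad v=Jy-\psi .$$
For $\omega=\eta$, this $h$ is the vector $h(y)$ of Sec. 3. The field $\psi$ is a sum of independent centred terms, one for each $e$. Hence, for any deterministic matrix $Q$,
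$$\mathbb E\,\psi\cdot Q\psi=\sum_ep_e(1-p_e)\theta_e(\omega)^2(\Delta_ey)^2\,\chi_e\cdot G_\omega QG_\omega\chi_e .\tag{A.3}$$

Let $\psi^{(e)}$ be $\psi$ without the term of $e$, and let $\rho_e=\nabla_e\psi^{(e)}$. Both are independent of $\xi_e$. When $\xi_e=1$,
$$\nabla_e\psi=(1-p_e)\theta_e(\omega)R_e(\omega)\Delta_ey+\rho_e.$$
Definition (5) says that $c_e[1-(1-p_e)\theta_e(\omega)R_e(\omega)]=\theta_e(\omega)$. Therefore
$$\xi_ec_e\nabla_ev=\xi_e\big(\theta_e(\omega)\Delta_ey-c_e\rho_e\big).\tag{A.4}$$
Combining this with $L_0Jy=0$ and $L_0\psi=q-h-\omega\mathsf W\psi$, we find that the random source $q$ cancels:
$$\varphi\cdot Lv=h\cdot\varphi+\omega\langle\psi,\varphi\rangle_w-\sum_e\xi_ec_e\rho_e\nabla_e\varphi .\tag{A.5}$$

We also need the estimates
$$\mathbb E\sum_e\xi_ec_e\rho_e^2\le2\eta\,\mathbb E\|\psi\|_w^2,\qquad\mathbb E\|\psi\|_{w'}^2\le2\eta\|y\|^2+\eta\,\mathbb E\|\psi\|_w^2 .\tag{A.6}$$
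For the first, independence gives $\mathbb E\xi_e\rho_e^2=p_e\mathbb E\rho_e^2$ and $\mathbb E\rho_e^2\le\mathbb E(\nabla_e\psi)^2\le2\mathbb E(\psi_i^2+\psi_j^2)$. Now sum over $e$ and use (2).

For the second, let $i\in e$. Then
$$\mathbb E(\psi_i^2\mid\xi_e=1)\le\big[(1-p_e)\theta_e(\omega)G_\omega(i,i)\Delta_ey\big]^2+\mathbb E\psi_i^2 .$$
The first terms for the two ends of $e$ add up to at most $(\Delta_ey)^2$. Multiply by $p_ec_e$, sum, and use (2) and (10).

### A.3. Comparison of resolvents

Write $\delta=\delta(\sigma)$ and $\varepsilon=\eta+\delta$. Define
$$T(z)=(z+\mathcal L)^{-1}J-J(z+K)^{-1},\qquad|||T|||^2=\sup_{\|x\|=1}\mathbb E\|Tx\|_{\tilde w}^2,$$
where the supremum is over deterministic $x$. In this appendix $C$ denotes universal constants.

**Lemma A.** *For real $s\ge\sigma$, $|||T(s)|||\le C\sqrt\varepsilon/s$.*

*Proof.* Let $\|x\|=1$, $y=s(s+K)^{-1}x$ and $u=s(s+\mathcal L)^{-1}Jx$, so that $sT(s)x=u-Jy$. The spectral theorem and (10) give
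$$\|y\|\le1,\qquad\|Ky\|\le s,\qquad\mathcal K(y)\le\min(s,2\eta).$$

Build $v$ with $\omega=\eta$. Since $B_s(u,\varphi)=\langle J(sy+Ky),\varphi\rangle_{\tilde w}$, Eq. (A.5) gives $B_s(v-u,\varphi)=\ell(\varphi)-s\langle\psi,\varphi\rangle_{\tilde w}$, where
$$\ell(\varphi)=h^\perp\cdot\varphi+\eta\langle\psi,\varphi\rangle_w-\sum_e\xi_ec_e\rho_e\nabla_e\varphi-\langle JKy,\varphi\rangle_{w'} .$$
Consequently
$$\|u-Jy\|_{\tilde w}\le s^{-1/2}|\ell|_s+2\|\psi\|_{\tilde w}.\tag{A.7}$$

For $\lambda\ge0$, $s\ge\sigma$ and $\sigma\le\eta/2$,
$$\max\Big\{\frac\eta{(\lambda+\eta)^2},\ \frac{\eta^2}{(\lambda+\eta)^2(\lambda+s)}\Big\}\le\frac\eta{(\lambda+\eta)(\lambda+\sigma)}\le2\Big(\frac1{\lambda+\sigma}-\frac1{\lambda+\eta}\Big).$$
Apply (A.3) with $Q=\mathsf W$ and with $Q=\mathsf WG_s\mathsf W$, and compare with (11). This yields
$$\eta\,\mathbb E\|\psi\|_w^2\le2\delta\mathcal K(y),\qquad\eta^2\,\mathbb E\,(\mathsf W\psi)\cdot G_s(\mathsf W\psi)\le2\delta\mathcal K(y).$$

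Now use (11), (A.1), (A.2) and (A.6). The mean values of $|\cdot|_s^2$ for the four terms of $\ell$ are at most
$$\delta\mathcal K(y),\qquad2\delta\mathcal K(y),\qquad4\delta\mathcal K(y),\qquad\eta\|Ky\|^2/s .$$
So $\mathbb E|\ell|_s^2\le C\varepsilon s$. Also $\mathbb E\|\psi\|_w^2\le4\delta$, and (A.6) then gives $\mathbb E\|\psi\|_{\tilde w}^2\le C\varepsilon$. Insert both bounds in (A.7). ∎

### A.4. Proof of Theorem 1

We pass from resolvents to time by the standard contour formula. The identity $(z+\mathcal L)T(z)(z+K)=JK-\mathcal LJ$ implies
$$T(z)=(z+\mathcal L)^{-1}(s+\mathcal L)\;T(s)\;(s+K)(z+K)^{-1}.\tag{A.8}$$
The factor on the right of $T(s)$ is deterministic. For $|\arg z|\le2\pi/3$ and $\lambda\ge0$ we have $|z+\lambda|\ge(|z|+\lambda)/2$. There are two cases.

- If $|z|\ge\sigma$, take $s=|z|$. Both outer factors in (A.8) have norm at most 2.
- If $|z|<\sigma\le\gamma$, take $s=\sigma$. The left factor has norm at most $2\sigma/|z|$. The operator $T(s)$ annihilates constant vectors, and on their orthogonal complement the right factor has norm at most 4.

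In both cases Lemma A gives $|||T(z)|||\le C\sqrt\varepsilon/|z|$.

For $t\ge1$, let $\Gamma$ consist of the rays $\arg z=\pm2\pi/3$, $|z|\ge1/t$, joined by the arc $|z|=1/t$ through the positive axis. Under either hypothesis of the theorem, one of the two cases applies at each point of $\Gamma$. We have
$$\exp(-t\mathcal L)J-J\exp(-tK)=\frac1{2\pi\mathrm i}\int_\Gamma\exp(zt)\,T(z)\,dz .$$
The integral $\int_\Gamma|\exp(zt)|\,|dz|/|z|$ is finite and independent of $t$. By Minkowski's inequality,
$$|||\exp(-t\mathcal L)J-J\exp(-tK)|||\le C\sqrt\varepsilon .\tag{A.9}$$
This is trivially true for $t=0$ as well.

To return to discrete time, we use
$$[(1-\lambda)^t-\exp(-t\lambda)]^2\le4\lambda,\qquad\lambda\in[0,2].$$
For $\lambda\le1$ the difference is at most $(\lambda^2/2)\sum_{k<t}(1-\lambda)^k\le\lambda/2$ in absolute value. For $\lambda>1$ it is at most 2. Together with (10), this gives
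$$\mathbb E\big\|[(1-\mathcal L)^t-\exp(-t\mathcal L)]Jx\big\|_{\tilde w}^2\le4\,\mathbb E\,Jx\cdot LJx\le8\eta\|x\|^2 .\tag{A.10}$$
In the same way, $\|[(1-K)^t-\exp(-tK)]x\|^2\le8\eta\|x\|^2$.

Finally, for any deterministic $y$,
$$\mathbb E\|(w/\tilde w)Jy-Jy\|_{\tilde w}^2\le\mathbb E\|Jy\|_{w'}^2\le\eta\|y\|^2 .\tag{A.11}$$
Put $x_a=N^{(a)}(0)/W_a$. The left side of (12) equals
$$\mathbb E\big\|(1-\mathcal L)^t(w/\tilde w)Jx-(w/\tilde w)J(1-K)^tx\big\|_{\tilde w}^2 .$$
Both $1-\mathcal L$ and $1-K$ are contractions. The triangle inequality, (A.1) and (A.9)–(A.11) bound this expression by $C\varepsilon\|x\|^2$, which is (12). ∎

*Other initial states.* A general $n(0)$ contains an additional term $\mathsf Wg$, where $g$ has zero $w$-mean on each network. On $[0,2]$,
$$(1-\lambda)^{2t}\le\frac1{1+2t\lambda}+\frac1{1+2t(2-\lambda)}.$$
Moreover $\tilde{\mathsf W}\ge\mathsf W$, $L\ge L_0$ and $2\tilde{\mathsf W}-L\ge2\mathsf W-L_0$. The evolved additional term therefore has squared norm at most $\tau_*\|g\|_w^2/t$, in the norm of (12). Here $1/\tau_*$ is the minimum of $\min(\lambda_k,2-\lambda_k)$ over the positive $\lambda_k$.

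## Appendix B. Necessity of short memory

Multiplying all weights by one constant changes nothing, so let $W=1$. Limits are taken along the sequence of systems. Constants $C$ may now depend on $x$, $K_*$ and the limiting weights, but not on the parameter $\Lambda$ introduced below.

If (ii) holds, then $\gamma/\eta$ has a positive limit. Theorem 1 with $\sigma=\gamma/4$ and the second bound in (13) give (i).

Assume now (i). By linearity it holds for all $x\in\mathbb R^m$.

**Step 1: the link currents do not depend on frequency.** Let $K_*x=\gamma_*x$. By (i), (A.10) and (A.11),
$$\mathbb E\langle Jx,\exp(-r\mathcal L/\eta)Jx\rangle_{\tilde w}\longrightarrow\exp(-r\gamma_*)\lim\|x\|^2,\qquad r\ge0 .$$
Rounding the time costs only $O(\eta)$, by (10). By the continuity theorem for Laplace transforms, the mean spectral measure of $\mathcal L/\eta$ in the vector $Jx$ converges weakly to a point mass at $\gamma_*$.

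For fixed $\Lambda\ge1$ put $U_\Lambda=(\Lambda+\mathcal L/\eta)^{-1}J(\Lambda+K_*)x$. The functions
$$\Big(\frac{1+\gamma_*}{1+\lambda}-1\Big)^2,\qquad\lambda\Big(\frac{\Lambda+\gamma_*}{\Lambda+\lambda}-\frac{1+\gamma_*}{1+\lambda}\Big)^2$$
are bounded and continuous on $[0,\infty)$ and vanish at $\gamma_*$. Hence
$$\mathbb E\|U_1-Jx\|_{\tilde w}^2\to0,\qquad\mathbb E\,(U_\Lambda-U_1)\cdot L(U_\Lambda-U_1)=o(\eta).\tag{B.1}$$
Since $K_*$ is diagonalizable, (B.1) extends to every $x$.

Define the currents $I_e^\Lambda=\xi_ec_e\nabla_eU_\Lambda$. We have $\mathbb E\sum_e\xi_ec_e\le\eta$, so Cauchy–Schwarz gives
$$\mathbb E\sum_e|I_e^\Lambda-I_e^1|=o(\eta).\tag{B.2}$$

**Step 2: at high frequency the currents are explicit.** Build the corrector of Sec. A.2 with $y=x$ and $\omega=s=\Lambda\eta$, and call its source $q^\Lambda$. By (A.5),
$$B_s(v-U_\Lambda,\varphi)=h\cdot\varphi-\sum_e\xi_ec_e\rho_e\nabla_e\varphi-s\langle\psi,\varphi\rangle_{w'}-\eta\langle JK_*x,\varphi\rangle_{\tilde w}.$$
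Here $|h_i|\le C\eta w_i$. From (A.3) and $sG_s\mathsf WG_s\le G_s$ we get
$$\mathbb E\|\psi\|_w^2\le s^{-1}\sum_ep_ec_e(\Delta_ex)^2\le C/\Lambda .$$
So (A.2) and (A.6) give $\mathbb EB_s(v-U_\Lambda,v-U_\Lambda)\le C\eta(\Lambda^{-1}+\Lambda\eta)$. Using (A.4), (A.6), Cauchy–Schwarz and (B.2), we conclude that
$$\limsup\ \frac1\eta\,\mathbb E\sum_e\big|I_e^1-\xi_e\theta_e(\Lambda\eta)\Delta_ex\big|\le C\Lambda^{-1/2}.\tag{B.3}$$

**Step 3: these currents generate a flat potential.** Let $\|\varphi\|_1=\sum_kw_k|\varphi_k|$. By (4), $G_\eta$ has non-negative entries and $\sum_kw_kG_\eta(k,i)=1/\eta$. Thus $\|G_\eta g\|_1\le\eta^{-1}\sum_i|g_i|$.

The equation for $U_1$ can be written as
$$G_\eta\sum_eI_e^1\chi_e=\big[1+\eta G_\eta\,\mathrm{diag}(w')\big]\big(J(1+K_*)x-U_1\big).$$
The entries of $U_1$ are bounded, because $(1+\mathcal L/\eta)^{-1}$ is a stochastic matrix. The term containing $w'$ therefore has mean norm $O(\eta)$. By (B.1) and (B.3),
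$$\limsup\ \mathbb E\|G_\eta q^\Lambda-JK_*x\|_1\le C\Lambda^{-1/2}.\tag{B.4}$$

**Step 4: flatness excludes late returns.** Let $x$ be the indicator of network $a$, and let $k\in V_a$. Then
$$X:=(G_\eta q^\Lambda)_k=\sum_e\xi_ez_e,\qquad z_e=\theta_e(\Lambda\eta)\,G_\eta(k,i_e)\ge0,$$
where the sum runs over pairs with an end $i_e\in V_a$. By (2), $\mathbb EX\le1$.

The function $pz+\ln(1-p+p\exp(-z))$ vanishes at $z=0$, and its derivative is at least $p(1-p)(1-\exp(-z))$. It is therefore at least $p(1-p)\min(z,z^2)/3$. Independence and $\mathbb EX-X\le1$ give
$$\frac13\sum_ep_e(1-p_e)\min(z_e,z_e^2)\le\ln\mathbb E\exp(\mathbb EX-X)\le3\,\mathbb E|X-\mathbb EX|\le6\,\mathbb E|X-(K_*x)_a| .$$

The maximum principle gives $G_\eta(k,i)\le G_\eta(i,i)$. With $p_e\le1/2$ it follows that $\theta_eG_\eta(k,i_e)\le\min(z_e,2)$. The square of this quantity is thus at most $2\min(z_e,z_e^2)$.

Multiply by $w_k$, sum over $k$ and $a$, use (B.4), and let $\Lambda\to\infty$. The result is
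$$S:=\sum_ep_e(1-p_e)\,\theta_e^2\;\chi_e\cdot G_\eta\mathsf WG_\eta\chi_e\longrightarrow0 .\tag{B.5}$$
Since $G_{\eta/2}-G_\eta\le\eta\,G_\eta\mathsf WG_\eta$, the first term in the numerator of $\delta(\eta/2)$ is $o(\eta)$ for each fixed $y$.

**Step 5: identification of the rates.** We have $\theta_e(\Lambda\eta)\le\Lambda\theta_e$ and $G_\eta-G_{\Lambda\eta}\le\Lambda\eta\,G_\eta\mathsf WG_\eta$. Hence
$$0\le\sum_ep_e\big(\theta_e(\Lambda\eta)-\theta_e\big)=\sum_ep_e(1-p_e)\,\theta_e\,\theta_e(\Lambda\eta)\big[R_e(\eta)-R_e(\Lambda\eta)\big]\le\Lambda^2\eta S=o(\eta).$$
We may therefore replace $q^\Lambda$ by $q^1$ in (B.4). Jensen's inequality and $\Lambda\to\infty$ then give
$$\|G_\eta h(x)-JK_*x\|_1\to0 .$$

Now $G_\eta h(x)=JKx/\eta+G_\eta h^\perp(x)$, and the last term has zero $w$-mean on each network. Thus $Kx/\eta\to K_*x$ and $\|G_\eta h^\perp(x)\|_1\to0$. Since $|h_i^\perp|\le C\eta w_i$,
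$$h^\perp\cdot G_{\eta/2}h^\perp\le2\,h^\perp\cdot G_\eta h^\perp=o(\eta).$$

The numerator of $\delta(\eta/2)$ is a non-negative quadratic form on $\mathbb R^m$ that is $o(\eta)$ on each basis vector. It is therefore $o(\eta)\|y\|^2$ uniformly in $y$. In (11) we may restrict to $y$ orthogonal to the constants, where $\mathcal K(y)\ge\gamma\|y\|^2$. As $\gamma/\eta$ has a positive limit, $\delta(\eta/2)\to0$. This proves (ii). ∎
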